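\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{{\bf A short proof of the tail bounds for the maximum of the two-dimensional discrete Gaussian free field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding proved that the centered maximum of the discrete Gaussian free field in a planar box has an exponential right tail and a double exponential left tail. We derive his four bounds, without Green function estimates, from one inequality: doubling the box increases the expected maximum by at most a constant. We then prove this inequality directly by random thinning. The resulting proof does not need the Bramson--Zeitouni theorem on which the original rests, and it recovers tightness of the centered maximum without branching random walks or ballot estimates.
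\end{abstract}

\section{Introduction}

For $n\geq1$ let $A_n=\{0,\dots,n\}^2$, with interior $A_n^\circ=\{1,\dots,n-1\}^2$ and boundary $\partial A_n=A_n\setminus A_n^\circ$. The discrete Gaussian free field (GFF) on $A_n$ is the centered Gaussian vector $\eta$ that vanishes on $\partial A_n$ and in which each interior value, given all the others, has variance one and mean the average of its four neighbors. Put
\[
M_n=\max_{v\in A_n}\eta_v,\qquad m_n=\E M_n .
\]
We give a short proof of the following theorem of Ding \cite{Ding}.

\begin{theorem}\label{thm-main}
There are absolute constants $C,c>0$ such that, for all $n\geq1$,
\begin{align}
\P(M_n\geq m_n+\lambda)&\leq C\e^{-c\lambda} &&\text{if }\lambda\geq0,\label{eq-RU}\\
\P(M_n\geq m_n+\lambda)&\geq c\e^{-C\lambda} &&\text{if }0\leq\lambda\leq2\log n,\label{eq-RL}\\
\P(M_n\leq m_n-\lambda)&\leq C\e^{-c\e^{c\lambda}} &&\text{if }\lambda\geq0,\label{eq-LU}\\
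\P(M_n\leq m_n-\lambda)&\geq c\e^{-C\e^{C\lambda}} &&\text{if }0\leq\lambda\leq m_n.\label{eq-LL}
\end{align}
\end{theorem}

In \cite{Ding} the bounds are stated for $0\leq\lambda\leq(\log n)^{2/3}$. The first three ranges above contain this interval for every $n$. The fourth contains it for large $n$, because $m_n$ has order $\log n$. That range cannot be enlarged: since $M_n\geq0$, the event in \eqref{eq-LL} is empty for $\lambda>m_n$. (For example, $m_2=(2\pi)^{-1/2}<(\log2)^{2/3}$. The proof of this bound in \cite[Section 2.5]{Ding} assumes that $n$ is large.)

Throughout, $C$ and $c$ are positive absolute constants that may change at each occurrence, and the constants implicit in $O(\cdot)$ are absolute. Integrating \eqref{eq-RU} and \eqref{eq-LU}, and taking $\lambda=1$ in \eqref{eq-RL}, gives the variance estimate of \cite{Ding}.

\begin{cor}
For $n\geq2$ we have $c\leq\var M_n\leq C$. In particular, $M_n-m_n$ is tight.
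\end{cor}

All four bounds will follow from a doubling inequality.

\begin{prop}\label{prop-doubling}
There is an absolute constant $K>0$ such that $m_{2n}\leq m_n+K$ for all $n\geq1$.
\end{prop}

Bolthausen, Deuschel and Zeitouni \cite{BDZ}, adapting an argument of Dekking and Host \cite{DH}, showed that this inequality implies tightness, and they obtained it along a subsequence. Bramson and Zeitouni \cite{BZ} established it in general by proving
\begin{equation}\label{eq-BZ}
m_n=2\sqrt{2/\pi}\,\big(\log n-\tfrac38\log\log n\big)+O(1).
\end{equation}
Their proof compares the GFF with a modified branching random walk, which is then analyzed by a second moment method with barriers. Biskup \cite[Lectures 7 and 8]{Biskup} gives another proof, through branching random walk and a concentric decomposition. Ding takes \eqref{eq-BZ} and tightness as inputs. A reader who grants \eqref{eq-BZ} can stop at the end of Section~\ref{sec-LL}. In Section~\ref{sec-doubling} we prove Proposition~\ref{prop-doubling} without evaluating $m_n$, by an argument that is, to our knowledge, new.

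Finer results are known. Ding and Zeitouni \cite{DZ} determined the right tail up to a constant factor for $1\leq\lambda<\sqrt{\log n}$, and Bramson, Ding and Zeitouni \cite{BDingZ} proved convergence in law. Fels, Louidor and Wu \cite{FLW} recently obtained double exponential bounds for a conditioned field, in part by adapting Ding's argument. We use none of these results, and our method gives neither \eqref{eq-BZ} nor sharp exponents.

\medskip

We will work with the description of the GFF by its Dirichlet energy
\[
\En(f)=\tfrac14\sum_{\{x,y\}\text{ an edge of }\Z^2}(f(x)-f(y))^2 .
\]
For finite $D\subset\Z^2$, let $H_D$ be the space of functions vanishing outside $D$, with the inner product $\En(\cdot,\cdot)$ associated with $\En$. Let $\eta^D$ be the standard Gaussian vector of $H_D$, so that its density is proportional to $\e^{-\En(f)/2}$. Its covariance is the Green function $G_D(x,y)$, the expected number of visits to $y$ by simple random walk started at $x$ and killed on leaving $D$. A \emph{box of side $\ell$} is a translate of $A_\ell$, and the GFF on a box $Q$ is $\eta^{Q^\circ}$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm.

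\section{Proofs}

After some preliminaries, we deduce the four bounds from Proposition~\ref{prop-doubling}, one in each subsection. The last subsection proves the proposition and relies only on Section~\ref{sec-strategy}.

\subsection{Strategy and standard tools}\label{sec-strategy}

We keep the geometric plan of \cite{Ding}: many independent boxes for \eqref{eq-RU}, one central box for \eqref{eq-RL}, a row of boxes along the boundary for \eqref{eq-LU}, and a covering with positive association for \eqref{eq-LL}. The random walk estimates and both Slepian comparisons of that paper are replaced by two energy computations. Lemma~\ref{lem-shift} bounds the cost of raising the field on a small box, and gives \emph{both} lower bounds. It uses the logarithmic cutoff familiar from Mermin--Wagner arguments. Lemma~\ref{lem-row} bounds the variance of a single sum along the boundary, by the classical length--area method. Related ideas appear in \cite{FLW}, where the field is split along a capacitor and a boundary average of its harmonic part is shown to have small variance.

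We quote only the following classical facts. Here $X$ and $Y$ are centered Gaussian vectors in $\mathbb R^N$. Facts (b)--(d) are needed only in Section~\ref{sec-doubling}; for (b) and (c) see \cite[Chapters 2, 5 and 13]{BLM}.
\begin{itemize}
\item[(a)] (Pitt \cite{Pitt}) If all covariances of $X$ are nonnegative, then the probability of an intersection of decreasing events is at least the product of their probabilities.
\item[(b)] If $\var X_i\leq\sigma^2$ for all $i$, then $\E\max_iX_i\leq\sigma\sqrt{2\log N}$ and $\var\max_iX_i\leq\sigma^2$.
\item[(c)] (Sudakov--Fernique) If $\E(X_i-X_j)^2\leq\E(Y_i-Y_j)^2$ for all $i,j$, then $\E\max_iX_i\leq\E\max_iY_i$. In particular, $\E\max_iY_i\geq c\rho\sqrt{\log N}$ if $\E(Y_i-Y_j)^2\geq\rho^2$ for all $i\neq j$.
\item[(d)] (\cite[Theorem 4.4.4 and Proposition 4.6.2]{LL}) The potential kernel $a$ of $\Z^2$ is even, vanishes at $0$, and is positive elsewhere. For a constant $\kappa$ it satisfies $a(x)=\frac2\pi\log|x|+\kappa+O(|x|^{-2})$, so $a(x)$ is comparable to $\log(1+|x|)$. If $Z$ is the first point outside $D$ visited by the walk, then $G_D(x,y)=\E_x\,a(Z-y)-a(x-y)$ for $x,y\in D$.
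\end{itemize}

If $D'\subset D$, the orthogonal complement of $H_{D'}$ in $H_D$ consists of the functions in $H_D$ that are harmonic on $D'$. This gives the usual Markov decomposition
\begin{equation}\label{eq-markov}
\eta^D=\eta^{D'}+\phi,
\end{equation}
where $\phi$ is the standard Gaussian vector of that complement and is independent of $\eta^{D'}$. If $D'$ is the union of the interiors of boxes that meet only along their boundaries, then $\eta^{D'}$ consists of independent GFFs on these boxes. For finite nonempty $B\subset\Z^2$ and real $t$ we have, as in \cite{BDZ,Ding},
\begin{equation}\label{eq-monotone}
\E\max_B\eta^{D'}\leq\E\max_B\eta^D,\qquad
\P\big(\max_B\eta^{D'}\geq t\big)\leq2\,\P\big(\max_B\eta^D\geq t\big).
\end{equation}
Indeed, given $\eta^{D'}$, the value of $\phi$ at a maximizer of $\eta^{D'}$ in $B$ has mean zero and is nonnegative with probability at least $1/2$. In particular, $m_n$ is nondecreasing.

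\subsection{Upper bound for the right tail}

By Proposition~\ref{prop-doubling} and monotonicity,
\begin{equation}\label{eq-growth}
0\leq m_n-m_\ell\leq K\log_2(2n/\ell)\qquad\text{for }1\leq\ell\leq n.
\end{equation}
Let $Y_1,Y_2,\dots$ be independent copies of $M_n-m_n$. Cutting $A_{2^jn}$ into $4^j$ boxes of side $n$, we obtain from \eqref{eq-monotone} the Dekking--Host inequality
\[
\E\max_{i\leq4^j}Y_i\leq m_{2^jn}-m_n\leq Kj\qquad\text{for }j\geq0.
\]
By Jensen's inequality, $\E Y_1^-=\E Y_1^+\leq\E\max(Y_1,Y_2)\leq K$. Hence $\E(\max_{i\leq4^j}Y_i)^+\leq K(j+1)$. With $p=\P(Y_1\geq2K(j+1))$, Markov's inequality gives $(1-p)^{4^j}\geq1/2$, and so $p\leq4^{-j}$. Setting $\theta=(\log2)/K$, we conclude that
\begin{equation}\label{eq-right}
\P(M_n\geq m_n+\lambda)\leq16\,\e^{-\theta\lambda}\qquad\text{for all real }\lambda.
\end{equation}
This proves \eqref{eq-RU}.

The bound $\E Y_1^-\leq K$ also gives $\P(Y_1\geq-2K)\geq1/2$. By \eqref{eq-monotone}, every box $B$ of side $\ell$ with $B^\circ\subset D$ therefore satisfies
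\begin{equation}\label{eq-quarter}
\P\big(\max_B\eta^D\geq m_\ell-2K\big)\geq1/4 .
\end{equation}

\subsection{Lower bound for the right tail}

\begin{lemma}\label{lem-shift}
Let $B=z+A_\ell$ with $\ell\geq1$. Let $u>0$, and suppose that $D\supset\{x:\|x-z\|<\ell\e^u\}$. Then for all real $s$ and $t$,
\[
\P\big(\max_B\eta^D\geq t\big)^2\leq\e^{3s^2/u}\;\P\big(\max_B\eta^D\geq t+s\big).
\]
\end{lemma}

\begin{proof}
Put $h_j=1$ for $0\leq j\leq\ell$ and $h_j=(1-u^{-1}\log(j/\ell))^+$ for $j>\ell$. The function $h(x)=h_{\|x-z\|}$ belongs to $H_D$ and equals $1$ on $B$. There are $4(2j+1)$ edges leaving $\{x:\|x-z\|\leq j\}$, and $0\leq h_j-h_{j+1}\leq1/(ju)$ for $j\geq1$. Thus
\[
\En(h)=\sum_{j\geq1}(2j+1)(h_j-h_{j+1})^2\leq\frac3u\sum_{j\geq1}(h_j-h_{j+1})=\frac3u .
\]
Translating the Gaussian density by $sh$ gives
\[
\P\big(\max_B\eta^D\geq t\big)=\E\big[L\,;\ \max_B\eta^D\geq t+s\big],
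\qquad L=\e^{s\En(\eta^D,h)-s^2\En(h)/2}.
\]
Since $\E L^2=\e^{s^2\En(h)}$, the lemma follows by Cauchy--Schwarz.
\end{proof}

To prove \eqref{eq-RL}, first let $8\leq\lambda\leq2\log n$. Take
\[
D=A_n^\circ,\qquad z=(\lfloor n/2\rfloor,\lfloor n/2\rfloor),\qquad \ell=\lceil n\e^{-\lambda/2}\rceil,\qquad u=\lambda/4 .
\]
The lemma applies because $\ell\e^u\leq2n\e^{-2}\leq\lfloor n/2\rfloor$. Let $t=m_\ell-2K$ and $s=m_n+\lambda-t$. Then $0\leq s\leq C\lambda$ by \eqref{eq-growth}, so \eqref{eq-quarter} yields
\[
\P(M_n\geq m_n+\lambda)\geq\tfrac1{16}\,\e^{-12s^2/\lambda}\geq\tfrac1{16}\,\e^{-C\lambda}.
\]
For $n\geq\e^4$, the case $\lambda<8$ follows from the case $\lambda=8$. The finitely many $n<\e^4$ are absorbed into $c$, since $\P(M_n\geq m_n+2\log n)>0$ for each $n$.

\subsection{Upper bound for the left tail}

Fix an integer $\ell\geq1$ and put $k=\lfloor n/(3\ell)\rfloor$. Along the bottom side of $A_n$ place the boxes
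\[
Q_i=(3i\ell,0)+A_{3\ell},\qquad B_i=((3i+1)\ell,0)+A_\ell\subset Q_i,\qquad 0\leq i<k.
\]
Write the GFF on $A_n$ as $\eta=g+\phi$, using \eqref{eq-markov} with $D'=\bigcup_iQ_i^\circ$ and $g=\eta^{D'}$.

\begin{lemma}\label{lem-row}
For any $I\subset\{0,\dots,k-1\}$ and any points $x_i\in B_i$, we have $\var\sum_{i\in I}\phi(x_i)\leq28|I|$.
\end{lemma}

\begin{proof}
Let $f\in H_{A_n^\circ}$ be harmonic on $D'$. For $0\leq j<\ell$, move the left, top and right sides of $B_i$ outward by $j$. These three sides of the enlarged rectangle form a path $\gamma_{ij}$ of at most $7\ell$ edges, and $f$ vanishes on the fourth side. By the maximum principle,
\[
|f(x_i)|\leq\max_{\gamma_{ij}}|f|\leq\sum_{\{x,y\}\in\gamma_{ij}}|f(x)-f(y)|.
\]
Sum over $i\in I$ and $0\leq j<\ell$. The paths are disjoint and have at most $7\ell^2|I|$ edges in total, so Cauchy--Schwarz gives
\[
\Big(\ell\sum_{i\in I}f(x_i)\Big)^2\leq7\ell^2|I|\cdot4\En(f).
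\]
This is the claim, since the variance of a linear functional of a standard Gaussian vector is the squared norm of the functional.
\end{proof}

Let $x_i$ maximize $g$ on $B_i$, and let $I=\{i:g(x_i)\geq m_\ell-2K\}$. The events $\{i\in I\}$ are independent, and each has probability at least $1/4$ by \eqref{eq-quarter}. If $M_n\leq m_\ell-2K-1$, then $\sum_{i\in I}\phi(x_i)\leq-|I|$. Given $g$, this sum is a centered Gaussian variable of variance at most $28|I|$. Hence
\begin{equation}\label{eq-row}
\P(M_n\leq m_\ell-2K-1)\leq\E\,\e^{-|I|/56}\leq\big(\tfrac34+\tfrac14\e^{-1/56}\big)^k=\e^{-ck}.
\end{equation}

It suffices to prove \eqref{eq-LU} for $3K+1\leq\lambda\leq m_n$. Put $\rho=2^{(\lambda-3K-1)/K}$. Since $m_1=0$, \eqref{eq-growth} shows that $1\leq\rho\leq n$. Choose $\ell=\lceil n/\rho\rceil$. Then $k\geq\rho/6-1$, and $m_n-\lambda\leq m_\ell-2K-1$ by \eqref{eq-growth}. Thus \eqref{eq-row} gives \eqref{eq-LU}.

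\subsection{Lower bound for the left tail}\label{sec-LL}

If the maximum over a small box were often high, Lemma~\ref{lem-shift} would make the right tail heavier than \eqref{eq-right} allows. To make this precise, let $0\leq\lambda\leq m_n$, and put $t=m_n-\lambda$ and $u=C_1(\lambda+1)$, with $C_1$ to be chosen. Let $\eta$ be the GFF on $A_n$. If $n<\e^u$, then (a) already gives
\[
\P(M_n\leq t)\geq\P(M_n\leq0)\geq2^{-n^2}\geq2^{-\e^{2u}}.
\]

Otherwise put $\ell=\lfloor n\e^{-u}\rfloor\geq1$, and cover $A_n$ by at most $9\e^{2u}$ boxes $B\subset A_n$ of side $\ell$. Lemma~\ref{lem-shift} applies to each of them with $D=(-n,2n)^2\cap\Z^2$, the interior of a box of side $3n$. Using \eqref{eq-monotone}, the lemma, and then \eqref{eq-right} with $m_{3n}\leq m_n+2K$, we get
\[
\P\big(\max_B\eta\geq t\big)^2\leq4\,\e^{3s^2/u}\,\P(M_{3n}\geq t+s)\leq64\exp\big(3s^2/u-\theta(s-\lambda-2K)\big).
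\]
For $s=\theta u/6$ the exponent is $-\theta^2u/12+\theta(\lambda+2K)$. So the right side is at most $1/4$ when $C_1$ is a large enough absolute constant. Now (a) gives
\[
\P(M_n\leq t)\geq\prod_B\P\big(\max_B\eta\leq t\big)\geq2^{-9\e^{2u}},
\]
which proves \eqref{eq-LL}.

\subsection{The doubling inequality}\label{sec-doubling}

It remains to prove Proposition~\ref{prop-doubling}. We cut $A_{2n}$ into blocks whose side is a small power of $n$, and keep a fixed fraction of each block. Lemma~\ref{lem-thin} shows that this costs only $O(1)$ in expected maximum. The pieces that remain can be translated into $A_n$, changing the variances of increments by a factor $1+O(1/\log n)$. As $m_n=O(\log n)$, this also costs $O(1)$.

Sudakov--Fernique comparisons were already central in \cite{BZ,DZ}; here we compare the GFF with itself. Thinning is cheap because many blocks come close to the maximum. For other results on the abundance of near maxima of Gaussian fields, see \cite{Chatterjee,DEZ,DZ}.

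Let $\eta=\eta^D$, and write $\eta^*_U=\max_U\eta$. Suppose that $V\subset D$ is partitioned into \emph{blocks}, and that each block is partitioned into $q$ nonempty \emph{cells}. A \emph{sample} is a union of cells, one from each block. Fix a point $z_P$ in each block $P$, and set
\[
\Delta=\max_P\max_{v\in P}(\eta_v-\eta_{z_P}),\qquad\sigma^2=\max_{v\in V}\var\eta_v .
\]

\begin{lemma}\label{lem-thin}
Let $b>0$. If $\E\Delta\leq b/3$ and $\E\eta^*_S\leq b$ for every sample $S$, then
\[
\E\eta^*_V\leq b+3(q+9)\sigma^2/b .
\]
\end{lemma}

\begin{proof}
Put $d=b/3$. Fix a sample $S$, and let
\[
F_P=\big(\min\{\eta^*_P-\eta^*_S,\ \eta_{z_P}-d\}\big)^+ .
\]
Since $\eta^*_P\leq\eta_{z_P}+\Delta$, we have $\eta^*_P\leq\max\{\eta^*_S,\Delta+d\}+F_P$ for every block. Consequently
\begin{equation}\label{eq-split}
\eta^*_V\leq\max\{\eta^*_S,\Delta+d\}+\sum_PF_P .
\end{equation}

For the first term, let $X=\eta^*_S-\E\eta^*_S$ and $Y=\Delta-\E\Delta$. By the hypotheses,
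\[
\max\{\eta^*_S,\Delta+d\}\leq b+\max\{X,Y-d\}\leq b+X+(Y-X)^2/d .
\]
Fact (b) gives $\E X^2\leq\sigma^2$ and $\E Y^2\leq4\sigma^2$, so this term has mean at most $b+9\sigma^2/d$.

Next fix a block $P$ and put $z=z_P$. Write $\eta=\eta_zh+\eta'$ with $h(v)=G_D(v,z)/G_D(z,z)$, so that $\eta'$ is independent of $\eta_z$. Here $0\leq h\leq1$, because $h(v)$ is the probability that the walk from $v$ hits $z$ before leaving $D$. For fixed $\eta'$, both $\eta^*_P$ and $\eta^*_S$ are therefore continuous piecewise linear functions of $\eta_z$ with slopes in $[0,1]$. It follows that $\partial F_P/\partial\eta_z\leq\mathbf1\{\eta^*_P>\eta^*_S\}$ almost everywhere. Also $\eta_z>d$ whenever $F_P>0$. Gaussian integration by parts in the single variable $\eta_z$ now gives
\[
d\,\E F_P\leq\E[\eta_zF_P]=\var(\eta_z)\,\E\frac{\partial F_P}{\partial\eta_z}\leq\sigma^2\,\P(\eta^*_P>\eta^*_S).
\]
Taking expectations in \eqref{eq-split}, we find
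\begin{equation}\label{eq-count}
\E\eta^*_V\leq b+\frac{\sigma^2}{d}\Big(9+\E\,\#\{P:\eta^*_P>\eta^*_S\}\Big).
\end{equation}

Finally, average \eqref{eq-count} over a uniformly random sample $S$, independent of $\eta$. Given $\eta$, list the blocks in decreasing order of $\eta^*_P$ and mark a maximizer in each. The marked points belong to $S$ independently, each with probability $1/q$. Only the blocks listed before the first success can satisfy $\eta^*_P>\eta^*_S$. Their expected number is at most $q$, and the lemma follows.
\end{proof}

The only Green function estimate we need is the following.

\begin{lemma}\label{lem-increments}
Let $n\geq2$, and let $\eta$ be the GFF on a box $Q$ of side at most $5n$. Then $\var\eta_x\leq C\log n$ for all $x$. If $x,y\in Q$ are at distance at least $n/4$ from $\partial Q$, then
\[
\E(\eta_x-\eta_y)^2=\big(2+O(1/\log n)\big)\,a(x-y).
\]
\end{lemma}

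\begin{proof}
For $x\in Q^\circ$, (d) gives $\var\eta_x=\E_x\,a(Z-x)\leq C\log n$. For the second claim let $x\neq y$ and $\psi(w)=a(w-x)-a(w-y)$. By (d),
\[
\E(\eta_x-\eta_y)^2=2a(x-y)+\E_x\psi(Z)-\E_y\psi(Z),
\]
and $|\psi|\leq C|x-y|/n$ on $\partial Q$. Since $t/\log(1+t)$ is increasing and $|x-y|\leq10n$, this is at most $C\log(1+|x-y|)/\log n\leq Ca(x-y)/\log n$.
\end{proof}

In particular, for large $n$,
\begin{equation}\label{eq-order}
c\log n\leq m_n\leq C\log n .
\end{equation}
The upper bound comes from (b). For the lower bound, apply (c) to $cn$ points of $[n/4,3n/4]^2$ at mutual distance at least $\sqrt n$; their increments have variance at least $c\log n$.

\begin{proof}[Proof of Proposition~\ref{prop-doubling}]
We may assume that $n$ is large. Let $r=\lceil n^\delta\rceil$, with $\delta\in(0,1/2)$ to be fixed, and let $J=\lceil(2n+1)/(16r)\rceil$. Define the blocks
\[
P_p=16rp+\{0,\dots,16r-1\}^2,\qquad p\in\{0,\dots,J-1\}^2,
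\]
and cut each into $q=256$ cells that are translates of $\{0,\dots,r-1\}^2$. The union $V$ of the blocks satisfies $A_{2n}\subset V\subset A_{3n}$. Let $\eta$ be the GFF on $\{-n,\dots,4n\}^2$. Then $m_{2n}\leq\E\eta^*_V$ by \eqref{eq-monotone}, and Lemma~\ref{lem-increments} applies to all pairs of points of $V$.

The variable $\Delta$ is a maximum of at most $16n^2$ centered Gaussian variables, each of variance at most $C\log(1+32r)$. By (b), $\E\Delta\leq C\sqrt\delta\log n$ for $n\geq n_0(\delta)$, with $C$ independent of $\delta$. By \eqref{eq-order}, we can fix an absolute $\delta$ such that $\E\Delta\leq m_n/3$ for all large $n$.

Given a sample $S$, define a map $T$ on $S$ by translating the cell chosen in $P_p$ onto
\[
(\lfloor n/3\rfloor,\lfloor n/3\rfloor)+2rp+\{0,\dots,r-1\}^2 .
\]
For large $n$ we have $2rJ\leq n/3$, so $T(S)$ lies in $A_n$ at distance at least $n/4$ from $\partial A_n$. If $x,y\in S$ lie in the same cell, then $Tx-Ty=x-y$. If they lie in different blocks $P_p$ and $P_{p'}$, then
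\[
\|x-y\|\leq32r\|p-p'\|,\qquad\|Tx-Ty\|\geq r\|p-p'\|\geq n^\delta,
\]
so (d) gives $a(x-y)\leq a(Tx-Ty)+C$ and $a(Tx-Ty)\geq c\log n$. In both cases $a(x-y)\leq(1+C/\log n)\,a(Tx-Ty)$. Let $\tilde\eta$ be the GFF on $A_n$. Applying Lemma~\ref{lem-increments} to both fields, we obtain
\[
\E(\eta_x-\eta_y)^2\leq(1+C/\log n)\,\E(\tilde\eta_{Tx}-\tilde\eta_{Ty})^2\qquad\text{for all }x,y\in S.
\]
By (c) and \eqref{eq-order}, it follows that $\E\eta^*_S\leq(1+C/\log n)\,m_n\leq m_n+C_2$ for an absolute constant $C_2>0$.

Lemma~\ref{lem-thin} now applies with $b=m_n+C_2$. Since $\sigma^2\leq C\log n$ and $b\geq c\log n$, we conclude that
\[
m_{2n}\leq\E\eta^*_V\leq m_n+C_2+C\sigma^2/b\leq m_n+C.\qedhere
\]
\end{proof}

\end{document}
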